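\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\eps{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large \bf Exact laminar flows of charged Calogero-Sutherland fluids:
from the Poiseuille parabola to the Wigner semicircle}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}
\begin{abstract}
\noindent
Bottesi and Zemba have proposed that a Calogero-Sutherland fluid flowing along a ribbon
carries a current whose transverse profile is a Wigner semicircle. Their argument assumes that
the longitudinal and transverse degrees of freedom factorize. Here the profile is derived
without that assumption. We introduce a two-dimensional Hamiltonian for identical fermions,
with an inverse-square exchange interaction in each direction, and obtain its complete
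spectrum and its ground states for all non-negative couplings. The ground states belong to a
large family of laminar eigenstates, whose density and current reduce exactly to those of a
multicomponent log-gas. We evaluate both, with an error bound valid for any number of
particles. In the thermodynamic limit, the current induced in the ground state by a magnetic
flux follows an explicit two-parameter law, which contains the Poiseuille parabola and the
semicircle as limiting cases. The semicircle occurs if and only if the transverse repulsion
dominates the Pauli pressure. In all other cases the current vanishes linearly at the edges.
We also construct stationary shear flows, including one with a parabolic, no-slip velocity
field and no dissipation.
\end{abstract}
\end{titlepage}

\section{Introduction}

The distribution of electric current across a narrow channel can now be imaged, and its shape
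is used to identify the transport regime \cite{imaging}. A parabolic profile is the usual
signature of viscous Poiseuille flow. It is therefore useful to know which profiles an
interacting quantum fluid can display when there is no dissipation at all.

The Calogero-Sutherland ($CS$) model \cite{cal,sut} is a natural setting for this question,
since its hydrodynamics and its effective field theory ($EFT$) are well understood in one
dimension \cite{aw,bz2}. Bottesi and Zemba \cite{bz} extended this $EFT$ to a ribbon by taking
the direct product of a Sutherland theory along the flow and a harmonically confined Calogero
theory across it. They obtained a current density proportional to $\sqrt{1-u^2}$, where $u$ is
the transverse coordinate in units of the half-width. In their construction the particles form
a rectangular array, the density is assumed to factorize, and the transverse factor is
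evaluated for free fermions. This leaves open whether the ground state of a two-dimensional
system of identical fermions has such a profile, and how the profile depends on the
interactions.

In this paper we answer both questions for a two-dimensional Hamiltonian that contains the two
models of \cite{bz} as sectors. It has a longitudinal coupling $\lambda$ and a transverse
coupling $\kappa$. Our main result is that the current induced in its ground state has the
limiting profile
\beq
P_{\alpha,\gamma}(u)=\frac1\pi\int_{s(\nu)>u^2}\frac{dC_\alpha(\nu)}{\sqrt{s(\nu)-u^2}}\ ,
\qquad s(\nu)=(1-\gamma)\,\nu+\gamma\,C_\alpha(\nu)\ .
\label{main}
\eeq
Here $C_\alpha$ is the distribution function on $0\le\nu\le1$ with density proportional to
$\arccos[\cos\alpha+\nu(1-\cos\alpha)]$. The parameters $\alpha\in[0,\pi/2]$ and
$\gamma\in[0,1]$, defined in (\ref{scales}) and (\ref{gamma}), measure the strength of the two
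interactions. The semicircle of \cite{bz} is the case $\gamma=1$, and the Poiseuille parabola
is the case $\alpha=\gamma=0$.

The plan is the following. Section 2 relates our approach to earlier work. In section 3 we
define the model and find its spectrum. Section 4 determines the laminar eigenstates and the
Fermi sea of the ground state, and section 5 the transverse density. In section 6 we compute
the exact response to a magnetic flux. In section 7 we take the semiclassical limit, prove
(\ref{main}) and construct the shear flows. Section 8 contains our conclusions.

\section{General considerations}

Our starting point is that the transverse coordinate of a particle acts as a spin for the
longitudinal motion, and conversely. We can then use the exchange operators of Dunkl and
Polychronakos \cite{dunkl,poly} in both directions at once, and impose Fermi statistics only
on the exchange of whole particles. The Pauli principle correlates the two directions, and
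this is the effect that a factorized density omits.

The one-dimensional ingredients are known. The spin $CS$ models, their spectra and their
Jastrow-type eigenstates were found in \cite{hh,mp,bghp,kk,vok}, and the triangularity
argument of section 3 goes back to Sutherland \cite{sut}. The closest result on density
profiles is due to Kulkarni and Abanov \cite{ka}. Using a hydrodynamic approximation without
gradient terms, they found that the density of the trapped two-component gas is a sum of two
semicircles. Section 5 proves their formula and extends it to any number of components. The
error bound remains useful when that number diverges, as it does on a ribbon. Exact transport
equations have recently been derived for the Calogero gas \cite{be,sarkar}, but they concern a
single component in one dimension. Other solvable models in two or more dimensions
\cite{cm,ghosh,langmann} have different interactions. We have not found the Hamiltonian below,
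or the law (\ref{main}), in the literature.

We also borrow three mathematical ideas: convexity in the quantile variable \cite{mccann}, the
representation of equilibrium measures as mixtures of arcsine laws \cite{br}, and the
splitting and regularization of the energy of a log-gas \cite{ss,mms}. The estimates we need
are derived in full.

\section{The geometry and the Hamiltonian of the 2D channel}

Consider $N$ spinless fermions of charge $e$ with coordinates $(x_j,y_j)$, where $x$ has period
$L$ and $y$ is real. We set $\hbar=2m=1$ and write $x_{ij}=x_i-x_j$, $y_{ij}=y_i-y_j$. The
ribbon encloses a flux $\phi$, in units of $h/e$. Let $X_{ij}$ exchange $x_i$ with $x_j$, and
let $Y_{ij}$ exchange $y_i$ with $y_j$. Fermi statistics means $X_{ij}Y_{ij}=-1$. For
$\lambda,\kappa\ge0$ and $\omega>0$ we define
\begin{align}
H={}&\sum_j\Big[\Big(-i\partial_{x_j}+\frac{2\pi\phi}{L}\Big)^2-\partial_{y_j}^2
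+\omega^2y_j^2\Big]\nonumber\\
&+\sum_{i<j}\Big[\frac{2\pi^2}{L^2}\,\frac{\lambda(\lambda-X_{ij})}{\sin^2(\pi x_{ij}/L)}
+\frac{2\kappa(\kappa-Y_{ij})}{y_{ij}^2}\Big]\ .
\label{ham}
\end{align}
On states symmetric in the $y_j$, the longitudinal part is the Sutherland Hamiltonian of
\cite{bz} with $g=2\xi(\xi-1)$ and $\xi=\lambda+1$. On states symmetric in the $x_j$, the
transverse part is the Calogero Hamiltonian of \cite{bz} with $g=2\kappa(\kappa+1)$.

As usual, the behavior at coincident coordinates is part of the definition of the model. We let
$H$ act on functions $\Psi=JF$, where
\beq
J=\prod_{i<j}\big|\sin(\pi x_{ij}/L)\big|^\lambda\,|y_{ij}|^\kappa\ \prod_je^{-\omega y_j^2/2}
\eeq
and $F$ is a polynomial in $z_j^{\pm1}=e^{\pm2\pi ix_j/L}$ and $y_j$, antisymmetric under
particle exchange. These functions are dense in the fermionic Hilbert space, because $J$ has
Gaussian decay. Put $\eps=(2\pi/L)^2$ and $\hat k_j=z_j\partial_{z_j}$. The standard identities
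for the two Jastrow factors \cite{cal,sut} give
\beq
\tilde H\equiv J^{-1}HJ=E_0+\eps\sum_j(\hat k_j+\phi)^2+\eps\lambda\sum_{i<j}T_{ij}
+\omega\sum_j(2y_j\partial_{y_j}+1)-\Delta_\kappa\ ,
\eeq
with $E_0=\eps\lambda^2N(N^2-1)/12+\omega\kappa N(N-1)$ and
\begin{align}
T_{ij}&=\frac{z_i+z_j}{z_i-z_j}(\hat k_i-\hat k_j)-\frac{2z_iz_j}{(z_i-z_j)^2}(1-X_{ij})\ ,\\
\Delta_\kappa&=\sum_j\partial_{y_j}^2+2\kappa\sum_{i<j}
\Big[\frac{\partial_{y_i}-\partial_{y_j}}{y_{ij}}-\frac{1-Y_{ij}}{y_{ij}^2}\Big]\ .
\end{align}
The operator $\tilde H$ is symmetric for the scalar product
$\langle F,G\rangle=\int J^2\bar FG$. Indeed, at $\phi=0$ its differential part is
$-J^{-2}\nabla\cdot J^2\nabla$ plus a constant, and $J^2$ is continuous with an integrable
gradient. Each exchange operator commutes with $J$ and with its own coefficient. The flux only
adds a constant and a multiple of the total momentum.

Now apply $\tilde H$ to a monomial $\prod_jz_j^{k_j}y_j^{\ell_j}$. The Dunkl Laplacian
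$\Delta_\kappa$ maps polynomials to polynomials and lowers $\sum_j\ell_j$ by two. For $a\ge b$,
summing a geometric series gives
\beq
T_{ij}\,z_i^az_j^b=(a-b)\,z_i^az_j^b+2\sum_{r=1}^{a-b-1}r\,z_i^{b+r}z_j^{a-r}\ .
\label{squeeze}
\eeq
The diagonal coefficient of $\tilde H$ is therefore
\beq
E=E_0+\eps\sum_j(k_j+\phi)^2+\eps\lambda\sum_{i<j}|k_i-k_j|+\omega\sum_j(2\ell_j+1)\ .
\label{spec}
\eeq
The off-diagonal terms of (\ref{squeeze}) bring two momenta closer while keeping their sum
fixed. By convexity, this lowers the first sum in (\ref{spec}) and does not raise the second.
Hence every off-diagonal term of $\tilde H$ strictly lowers $E$.

A basis of antisymmetric polynomials is given by the determinants
$\Phi_D=\det[z_j^ky_j^\ell]_{(k,\ell)\in D}$, where the {\it sea} $D$ is a set of $N$ distinct
orbitals $(k,\ell)$ with $k\in\mathbb Z$ and $\ell=0,1,\dots$. The determinants with $E(D)$
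below any given value span a finite-dimensional invariant subspace, on which $\tilde H$ is both
Hermitian and triangular. These subspaces exhaust the domain. It follows that {\it $H$ is
essentially self-adjoint, and its complete spectrum is (\ref{spec}), with one level for each
sea $D$.}

\section{The Fermi sea of the longitudinal dimension}

\step{i) Laminar states.}
The $\ell$-th layer of a sea is $I_\ell=\{k:(k,\ell)\in D\}$. We call the sea {\it laminar} if
its non-empty layers are nested intervals of integers,
\beq
I_0\supset I_1\supset\dots\supset I_{N_y-1}\ .
\eeq
We write $w_\ell=|I_\ell|$ and $N_x=w_0$, and we denote by $m_k$ the height of column $k$, that
is, the number of layers containing $k$. The array of \cite{bz} corresponds to the
{\it rectangular} sea, in which all layers coincide.

{\it For every laminar sea, $\Psi_D=J\Phi_D$ is an eigenstate of $H$ with energy $E(D)$, for
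all $\lambda$, $\kappa$ and $\phi$.} To see this, it suffices to show that each off-diagonal
monomial has a repeated orbital, so that it vanishes upon antisymmetrization. For
$\Delta_\kappa$ this holds because $D$ already has the least value of $\sum_j\ell_j$ that
distinct orbitals with the given momenta can have. For $T_{ij}$, suppose $\ell_i\le\ell_j$.
Then $k_i$ and $k_j$ both lie in $I_{\ell_i}$. The new momentum of particle $i$ is strictly
between them, so its new orbital is occupied by a third particle.

\step{ii) Ground states.}
Let $D$ minimize (\ref{spec}). Each of its columns is clearly filled from $\ell=0$ upwards.
Define the strictly convex function $\psi(k)=(k+\phi)^2+\lambda\sum_j|k-k_j|$. Moving the top
particle of column $a$ to the top of column $c\neq a$ changes the energy by
$\eps[\psi(c)-\psi(a)-\lambda|c-a|]+2\omega(m_c-m_a+1)$. Therefore
\beq
\eps\psi(a)+2\omega(m_a-1)\le\eps\psi(c)+2\omega m_c
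\label{move}
\eeq
for every occupied column $a$ and every $c$. Suppose that $a<c<b$ and $m_c<\min(m_a,m_b)$. Then
(\ref{move}) gives $\psi(c)\ge\max(\psi(a),\psi(b))$, which contradicts strict convexity. Thus
{\it every minimizing sea is laminar, and the corresponding $\Psi_D$ form a basis of the lowest
eigenspace.} By a ground state we shall mean any member of this basis.

\step{iii) The shape of the Fermi sea.}
Set $\phi=0$. For $\lambda>0$ we define $\alpha\in(0,\pi/2)$, $k_F$ and $\ell_F$ by
\beq
\tan\alpha-\alpha=\frac{\pi\lambda^{3/2}}{\sqrt\omega}\,\frac NL\ ,\qquad
k_F=\frac{\alpha L}{2\pi}\sqrt{\frac\omega\lambda}\ ,\qquad
\ell_F=\frac{1-\cos\alpha}{\lambda\cos\alpha}\ .
\label{scales}
\eeq
For $\lambda=0$ we take the limiting values $\alpha=0$, $k_F^3=3N\omega/(2\eps)$ and
$\ell_F=\eps k_F^2/(2\omega)$. We also define
\beq
h_\alpha(t)=\frac{\cos\alpha t-\cos\alpha}{1-\cos\alpha}\quad(|t|\le1)\ ,\qquad
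S_\alpha=\int_{-1}^1h_\alpha\,dt\ ,\qquad A_\alpha=\frac{\alpha^2\cos\alpha}{1-\cos\alpha}\ ,
\eeq
with $h_\alpha=0$ for $|t|>1$. In particular $h_0=1-t^2$, $S_0=4/3$ and $A_0=2$. These
definitions imply
\beq
N=S_\alpha k_F\ell_F\ ,\qquad\eps k_F^2=A_\alpha\omega\ell_F\ ,\qquad
\eps\lambda k_F^2=\alpha^2\omega\ .
\label{rel}
\eeq
We now show that the ground state has $m_k\simeq\ell_Fh_\alpha(k/k_F)$ when $k_F$ and $\ell_F$
are large. All estimates are uniform in $\alpha$.

Describe a sea whose columns have no holes by the step function $h(t)=m_k/\ell_F$ for
$|k_Ft-k|<1/2$, so that $\int h=S_\alpha$. Integrating over each step, we find from
(\ref{spec}) and (\ref{rel}) the exact relation
\begin{align}
\frac{E-E_0}{\omega k_F\ell_F^2}&={\cal F}[h]
-\frac{1}{12k_F^2}\Big(A_\alpha S_\alpha+2\alpha^2\!\int h^2\Big)\ ,\label{disc}\\
{\cal F}[h]&=\int(h^2+A_\alpha t^2h)\,dt+\frac{\alpha^2}2\iint|t-t'|\,h(t)h(t')\,dt\,dt'\ .
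\end{align}
As a trial sea, average $\ell_Fh_\alpha$ over each step and round up or down so that the total
is $N$. Its step function differs from $h_\alpha$ by $O(k_F^{-1}+\ell_F^{-1})$, uniformly and
on a bounded interval. The left side of (\ref{disc}) is at least $\int h^2$, so the last term
is $O(k_F^{-2})$ for the ground state. The ground state therefore satisfies
\beq
{\cal F}[h]-{\cal F}[h_\alpha]\le O(k_F^{-1}+\ell_F^{-1})\ .
\label{trial}
\eeq

The interaction term of ${\cal F}$ is concave at fixed $\int h$, so we change variables. Let
$p=\int_{-\infty}^th$, let $t(p)$ be the inverse function, and put $\chi(p)=h(t(p))=1/t'(p)$.
Then
\beq
{\cal F}[h]=\int_0^{S_\alpha}\big[\chi+A_\alpha t^2+\alpha^2(2p-S_\alpha)\,t\big]\,dp\ .
\eeq
Denote by $t_*$ and $\chi_*$ the functions belonging to $h_\alpha$. The elementary identity
$h_\alpha'(t)+A_\alpha t+\alpha^2\int_0^th_\alpha=0$ becomes
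$(\chi_*^2)'+2A_\alpha t_*+\alpha^2(2p-S_\alpha)=0$. We use it to integrate by parts the terms
linear in $t-t_*$. Since $\chi_*$ vanishes at both ends, the result is
\beq
{\cal F}[h]-{\cal F}[h_\alpha]=\int_0^{S_\alpha}
\Big[\frac{(\chi-\chi_*)^2}{\chi}+A_\alpha(t-t_*)^2\Big]dp\ .
\eeq
As $\int\chi\,dp\le{\cal F}[h]$ is bounded, (\ref{trial}) and the Cauchy-Schwarz inequality
give $\int|\chi-\chi_*|\,dp\to0$.

The quantity needed later is the fraction of particles below a real height $\ell$,
\beq
C_D(\ell)=\frac1N\sum_k\min(\ell,m_k)\ .
\eeq
We have $C_D(\nu\ell_F)=S_\alpha^{-1}\int\min(\nu/\chi,1)\,dp$, and for $\nu>0$ the integrand is
Lipschitz in $\chi$. Hence {\it in a ground state, as $k_F,\ell_F\to\infty$,}
\beq
C_D(\nu\ell_F)-C_\alpha(\nu)\to0\ ,\qquad
C_\alpha(\nu)=\frac1{S_\alpha}\int\min(\nu,h_\alpha)\,dt\ .
\label{shape}
\eeq
This is the function that appears in (\ref{main}), because for $0\le\nu\le1$
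\beq
C_\alpha'(\nu)=\frac{2\,t_\alpha(\nu)}{S_\alpha}\ ,\qquad
t_\alpha(\nu)=\frac1\alpha\arccos\big[\cos\alpha+\nu(1-\cos\alpha)\big]\ ,
\label{talpha}
\eeq
with $t_0=\sqrt{1-\nu}$. A rectangular sea has a linear $C_D$, so it is not a ground state in
this limit.

Finally, we bound the size of the sea. Averaging (\ref{move}) over $c=k_1,\dots,k_N$ gives
\beq
\eps\psi(a)+2\omega(m_a-1)\le\frac{2(E-E_0)}N=O(\omega\ell_F)
\eeq
for every occupied column $a$. This bounds $m_a$. For the two extreme columns $a\le b$ we have
$\psi(a)+\psi(b)\ge(b-a)^2/2+\lambda N(b-a)$. With $d=(b-a)/k_F$, it follows that
$A_\alpha d^2/2+\alpha^2S_\alpha d=O(1)$. Since $A_\alpha$ and $\alpha$ never vanish together,
\beq
N_y=O(\ell_F)\ ,\qquad N_x=O(k_F)\ .
\label{size}
\eeq

\section{The log-gas of the transverse dimension}

\step{i) Exact reduction.}
Let $D$ be any laminar sea, with momenta $k_1,\dots,k_N$. Up to a constant, $\Phi_D$ is the
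antisymmetrization of $z^{\bf k}V(y)$, where
\beq
z^{\bf k}=\prod_jz_j^{k_j}\ ,\qquad V(y)=\prod_{i<j,\ k_i=k_j}y_{ij}\ .
\eeq
Consider ${\cal O}=\sum_jf(y_j)G(\hat k_j)$, with $f$ bounded and $G$ a polynomial. It commutes
with the antisymmetrizer, which is an orthogonal projector. Therefore
\beq
\langle\Phi_D,{\cal O}\Phi_D\rangle\propto\int d^Ny\,\prod_{i<j}|y_{ij}|^{2\kappa}\,
e^{-\omega\sum_jy_j^2}\,W(y)V(y)\sum_jf(y_j)G(k_j)\ ,
\eeq
with a constant independent of $f$ and $G$, where
\beq
W(y)=\int d^Nx\,\prod_{i<j}|\sin(\pi x_{ij}/L)|^{2\lambda}\ \overline{\Phi_D}\,z^{\bf k}\ .
\eeq
This integral need not be computed. The polynomial $W$ is homogeneous, of the same degree as
$V$. When $k_i=k_j$, exchanging the integration variables $x_i$ and $x_j$ shows that
$Y_{ij}W=-W$. Thus $V$ divides $W$, and $W$ is a constant multiple of $V$. The constant is
fixed by taking $f=G=1$, and we obtain
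\beq
\frac{\langle\Phi_D,{\cal O}\Phi_D\rangle}{\langle\Phi_D,\Phi_D\rangle}
=\sum_kG(k)\int f(y)\rho_k(y)\,dy\ .
\label{reduce}
\eeq
Here $\rho_k$ is the mean density of the $m_k$ particles of species $k$ in the classical gas
with weight
\beq
\prod_{i<j}|y_{ij}|^{2\kappa+2\delta_{k_ik_j}}\ e^{-\omega\sum_jy_j^2}\ .
\label{gas}
\eeq
The state $\Psi_D$ has definite total momentum, so its density is independent of $x$. It equals
$n(y)=\rho(y)/L$, with $\rho=\sum_k\rho_k$. Note that $\lambda$ has dropped out: it affects the
profile only through the choice of $D$.

\step{ii) The profile of a layer.}
Let $\sigma_\theta(y)=\pi^{-1}\sqrt{(2\omega\theta-\omega^2y^2)_+}$ be the semicircle of mass
$\theta$. We define
\beq
\theta_\ell=\ell+\kappa NC_D(\ell)\ ,\qquad
\tau_\ell=\frac{\sigma_{\theta_{\ell+1}}-\sigma_{\theta_\ell}}{1+\kappa w_\ell}\ .
\eeq
Each $\tau_\ell$ is a probability density, since
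$\theta_{\ell+1}-\theta_\ell=1+\kappa w_\ell$. We shall compare $\rho_k$ and $\rho$ with
\beq
\rho_k^*=\sum_{\ell<m_k}\tau_\ell\ ,\qquad\rho^*=\sum_k\rho_k^*=\sum_\ell w_\ell\,\tau_\ell\ .
\label{rhostar}
\eeq
Introduce
\beq
\Theta=N_y+\kappa N\ ,\quad R=\sqrt{\frac{2\Theta}\omega}\ ,\quad
\Lambda=\frac\Theta{1+\kappa}\ge N_y\ ,\quad B=(1+\kappa)(\log\Lambda+3)\ .
\eeq
For a smooth function of compact support $f(u)=\int\tilde f(q)e^{iqu}dq$, let
$M_f=2\big(\int|q||\tilde f|^2dq\big)^{1/2}+\int|q||\tilde f|\,dq$. Then, {\it for every
laminar sea and all $\lambda,\kappa\ge0$,}
\begin{align}
\frac1N\Big|\int f(y/R)\,(\rho-\rho^*)\,dy\Big|&\le M_f\sqrt{\frac B{\kappa N+N/N_x}}\ ,
\label{bound1}\\
\frac1N\sum_k\Big|\int f(y/R)\,(\rho_k-\rho_k^*)\,dy\Big|&\le M_f\sqrt{\frac{BN_x}N}\ .
\label{bound2}
\end{align}

To prove these bounds we use the variable $u=y/R$, and keep the same names for the rescaled
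densities, so that $\sigma_\theta=(2\Theta/\pi)\sqrt{(\theta/\Theta-u^2)_+}$. Put
$g_\eta(u)=-\frac12\log(u^2+\eta^2)$. The weight (\ref{gas}) is proportional to
$e^{-{\cal H}}$, with
\beq
{\cal H}=2\Theta\sum_ju_j^2+\sum_{i\ne j}(\kappa+\delta_{k_ik_j})\,g_0(u_i-u_j)\ .
\eeq

We first check that the $\rho_k^*$ are in electrostatic equilibrium. Summing the telescopic
series $\sum_\ell(1+\kappa w_\ell)\tau_\ell$, we find that the charge seen by species $k$ is
\beq
\rho_k^*+\kappa\rho^*=\sigma_\Theta-\sum_{\ell\ge m_k}\tau_\ell\ \le\ \frac{2\Theta}\pi\ .
\label{charge}
\eeq
Let $\zeta_k(u)$ be the potential $2\Theta u^2+2g_0*(\rho_k^*+\kappa\rho^*)$ minus its value at
$u=0$. The function $2\Theta u^2+2g_0*\sigma_\Theta$ is constant on $[-1,1]$, and outside it
exceeds that constant by $4\Theta\int_1^{|u|}\sqrt{t^2-1}\,dt$. Each $\tau_\ell$ is the average
of the arcsine laws $\partial_\theta\sigma_\theta$ over
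$\theta_\ell\le\theta\le\theta_{\ell+1}$. The potential $g_0*\partial_\theta\sigma_\theta$ is
constant on the support of $\sigma_\theta$ and smaller outside. For $\ell\ge m_k$ these
supports contain that of $\rho_k^*$. Since $\Theta\ge1$, it follows that
\beq
\zeta_k=0\ \text{ on the support of }\rho_k^*\ ,\qquad
\zeta_k(u)\ge2(|u|-1)_+^2\ \text{ for all }u\ .
\label{equil}
\eeq

Next we expand the energy around this equilibrium. For two families of measures, let
\beq
Q_\eta(\mu,\mu')=\sum_{k,k'}(\kappa+\delta_{kk'})\iint g_\eta(u-u')\,d\mu_k(u)\,d\mu'_{k'}(u')\ .
\eeq
Take $\mu_k$ to be the sum of unit masses at the particles of species $k$, let $\mu^*$ be the
family $(\rho_k^*)$, and put $\delta\mu=\mu-\mu^*$ and $\eta=1/\Lambda$. Since $g_0\ge g_\eta$
and $g_\eta(0)=\log\Lambda$,
\beq
{\cal H}\ge2\Theta\sum_ju_j^2+Q_\eta(\delta\mu,\delta\mu)+2Q_\eta(\mu^*,\mu)
-Q_\eta(\mu^*,\mu^*)-N(1+\kappa)\log\Lambda\ .
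\eeq
Here $Q_\eta(\mu^*,\mu^*)\le Q_0(\mu^*,\mu^*)$. Moreover $\int(g_0-g_\eta)\,du=\pi\eta$, so
(\ref{charge}) gives $Q_\eta(\mu^*,\mu)\ge Q_0(\mu^*,\mu)-2N(1+\kappa)$. With the first part of
(\ref{equil}) we arrive at
\beq
{\cal H}\ge{\cal H}^*+\sum_j\zeta_{k_j}(u_j)+Q_\eta(\delta\mu,\delta\mu)
-N(1+\kappa)(\log\Lambda+4)\ ,
\label{split}
\eeq
where ${\cal H}^*=2\Theta\int u^2\rho^*du+Q_0(\mu^*,\mu^*)$.

We also need a lower bound on $Z=\int e^{-{\cal H}}d^Nu$. Let the $u_j$ be independent, with
densities $\rho^*_{k_j}/m_{k_j}$, which are at most $\Theta$ by (\ref{charge}). The mean of
${\cal H}$ is then ${\cal H}^*$ minus the terms with $i=j$. Those terms are positive, because a
probability measure on $[-1,1]$ has logarithmic energy at least $\log2$. Jensen's inequality
thus gives $Z\ge\Theta^{-N}e^{-{\cal H}^*}$. We combine this with (\ref{split}), with
$\int e^{-\zeta_k}du<e^2$ and with $\log\Theta\le\log\Lambda+\kappa$. For averages in the gas
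(\ref{gas}) the result is
\beq
\big\langle Q_\eta(\delta\mu,\delta\mu)\big\rangle\le
\log\big\langle e^{Q_\eta(\delta\mu,\delta\mu)}\big\rangle\le2NB\ .
\label{meanQ}
\eeq

It remains to pass to test functions. Each $\delta\mu_k$ has zero mass, and
$g_\eta(0)-g_\eta(u)=\int_0^\infty e^{-\eta q}(1-\cos qu)\,dq/q$. Writing
$\hat\varrho(q)=\int e^{iqu}d\varrho$, we therefore have
\beq
Q_\eta(\delta\mu,\delta\mu)=\sum_k\|\delta\mu_k\|^2+\kappa\Big\|\sum_k\delta\mu_k\Big\|^2\ ,
\qquad\|\varrho\|^2=\int_0^\infty e^{-\eta q}|\hat\varrho(q)|^2\,\frac{dq}q\ .
\eeq
There are $N_x$ species, so $\sum_k\|\delta\mu_k\|\le(N_xQ_\eta)^{1/2}$ and
$\|\sum_k\delta\mu_k\|^2\le Q_\eta/(\kappa+1/N_x)$. If $\varrho$ is the difference of two
positive measures of mass $m$, we insert $1=e^{-\eta|q|/2}+(1-e^{-\eta|q|/2})$ into
$\int\tilde f\hat\varrho\,dq$ and get
\beq
\Big|\int f\,d\varrho\Big|\le\Big(2\int|q||\tilde f|^2dq\Big)^{1/2}\|\varrho\|
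+m\eta\int|q||\tilde f|\,dq\ .
\eeq
We average this inequality and use (\ref{meanQ}). Since
$\eta\le(1+\kappa)/(\kappa N+N/N_x)\le1$, the bounds (\ref{bound1}) and (\ref{bound2}) follow.

\step{iii) Consequences.}
Let ${\cal A}(y;s)=1/(\pi\sqrt{s-y^2})$ for $y^2<s$, and zero otherwise. Let $\ell(p)$ be the
inverse of $C_D$ on $[0,N_y]$. Because $C_D$ is linear between consecutive integers,
(\ref{rhostar}) can be written as
\beq
\frac{\rho^*(y)}N=\int_0^1{\cal A}\Big(y\,;\ \frac2\omega\big[\ell(p)+\kappa Np\big]\Big)\,dp\ .
\label{mixture}
\eeq
The term $\ell(p)$ comes from the Pauli principle, and the term $\kappa Np$ from the transverse
repulsion. For $N_x=2$ this is the density found in \cite{ka}.

The mixture (\ref{mixture}) is a semicircle when the bracket is linear in $p$. This happens for
the rectangular sea, and the error (\ref{bound1}) is then $M_f\sqrt{(\log\Lambda+3)/\Lambda}$.
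It also happens asymptotically, whatever the sea, if $\kappa N/N_y\to\infty$. In that case the
error is eventually at most $M_f\sqrt{2(\log\Lambda+3)/\Lambda}$, with
$\Lambda\ge\frac12\min(N,\kappa N)$. Hence {\it the density tends to the semicircle of radius
$R$ for rectangular seas with $N_y\to\infty$, and for all laminar seas with $N\to\infty$ and
$\kappa N/N_y\to\infty$.} The second case includes narrow channels with a fixed number of
layers.

\section{Quantum charge transport}

The flux enters $H$ only through a constant and the conserved total momentum, and $\Psi_D$ is
an eigenstate for every $\phi$. Under an arbitrary time-dependent flux $\phi(t)$, a laminar
state therefore acquires only a phase. No adiabatic or linear-response approximation is needed.

On fermionic states $X_{ij}=-Y_{ij}$, so the whole interaction can be written in terms of
exchanges that displace no particle along $x$. The longitudinal current density $K_x$ is then
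the usual one, built from the velocity $2(-i\partial_x+2\pi\phi/L)$. Derivatives of the real
factor $J$ do not contribute to it. Using (\ref{reduce}) with $G(k)=k+\phi$, we find the exact
expression
\beq
K_x(y)=\frac{4\pi e}{L^2}\sum_k(k+\phi)\,\rho_k(y)\ .
\label{current}
\eeq
The current induced by raising the flux from $0$ to $\phi$ is thus
\beq
\Delta K_x(y)=e\,v_d\,n(y)\ ,\qquad v_d=\frac{4\pi\phi}L\ ,
\label{induced}
\eeq
or $v_d=\phi\,h/(mL)$ in physical units. If $m_k=m_{-k}$, then $\rho_k=\rho_{-k}$, and
(\ref{induced}) is the entire current.

Consider a symmetric rectangular sea and $\phi=1$. Write $L_y=2R$ and $n_0^{2D}=N/(LL_y)$. By
(\ref{spec}) the energy absorbed is $\eps N$, and for large $N_y$ the current is
\beq
K_x(y)\simeq\frac{16\,e\,n_0^{2D}}L\sqrt{1-\frac{4y^2}{L_y^2}}\ ,\qquad
L_y^2=\frac{8N_y(1+\kappa N_x)}\omega\ .
\eeq
These are the energy and the current proposed in \cite{bz}, now obtained for an exact
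eigenstate and for all couplings. One difference appears: the factor $1/\xi$ suggested there
for the interacting current is absent in our model, as Galilean invariance requires.

\section{Semiclassical charge transport}

\step{i) The ground state profile.}
Take any sequence of values of $N,L,\omega,\lambda,\kappa$ along which $k_F$ and $\ell_F$
diverge, while $\alpha$ and
\beq
\gamma=\frac{\kappa N}{\ell_F+\kappa N}=\frac{\kappa S_\alpha k_F}{1+\kappa S_\alpha k_F}
\label{gamma}
\eeq
converge. We denote their limits by the same letters, and put
$R_F^2=2(\ell_F+\kappa N)/\omega$.

Let $D$ be a ground state sea at $\phi=0$. By (\ref{rel}) and (\ref{size}), both $N/N_x$ and
$N_y$ lie between two constant multiples of $\ell_F$. Hence $R/R_F$ stays between two positive
constants. Replacing $R$ by $R_F$ in (\ref{bound1}) then changes $M_f$ only by a bounded
factor, and the error is $O(\sqrt{\log\Lambda/\Lambda})$, which tends to zero. Since $C_\alpha$
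is strictly increasing on $[0,1]$, (\ref{shape}) implies $\ell(p)/\ell_F\to C_\alpha^{-1}(p)$
for $0<p<1$. We integrate (\ref{mixture}) against a test function of $u=y/R_F$, apply dominated
convergence and set $p=C_\alpha(\nu)$. The limiting density is
$\int_0^1{\cal A}(u;s(\nu))\,dC_\alpha(\nu)$, which is (\ref{main}).

Together with (\ref{induced}), this proves our main result: {\it for every ground state and
every $\phi\ne0$,}
\beq
\frac{LR_F}{eNv_d}\,\Delta K_x(R_Fu)\ \longrightarrow\ P_{\alpha,\gamma}(u)\ ,
\label{limit}
\eeq
{\it in the sense of weak convergence of probability measures.}

\step{ii) From the parabola to the semicircle.}
Using $s$ as the integration variable, we have
\beq
P_{\alpha,\gamma}(u)=\frac1\pi\int_{u^2}^1\frac{C_\alpha'}{1-\gamma+\gamma C_\alpha'}\
\frac{ds}{\sqrt{s-u^2}}\ ,
\label{abel}
\eeq
where $C_\alpha'$ is evaluated at $\nu(s)$. For $\gamma=1$ this equals $(2/\pi)\sqrt{1-u^2}$,
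for every $\alpha$. To treat $\gamma<1$, we note from (\ref{talpha}) that
\beq
-t_\alpha'(\nu)=\frac{\sin(\alpha/2)}{\alpha\sqrt{(1-\nu)\,[1-(1-\nu)\sin^2(\alpha/2)]}}\ .
\label{slope}
\eeq
Put $b_\alpha=2\sin(\alpha/2)/(\alpha S_\alpha)$. Near $\nu=1$ we then have
$C_\alpha'\simeq2b_\alpha\sqrt{1-\nu}$ and $1-s\simeq(1-\gamma)(1-\nu)$, so that
\beq
P_{\alpha,\gamma}(u)\simeq\frac{b_\alpha}{(1-\gamma)^{3/2}}\,(1-u^2)\qquad(|u|\to1)\ .
\label{edge}
\eeq
Thus {\it the limiting profile is a semicircle if and only if $\gamma=1$, that is,
$\kappa k_F\to\infty$. In every other case it vanishes linearly at the edges.}

For $\gamma=0$ the integral can be done. We integrate (\ref{abel}) by parts, use (\ref{slope})
and substitute $1-\nu=(1-u^2)\sin^2\vartheta$. This gives
\beq
P_{\alpha,0}(u)=b_\alpha\,(1-u^2)\ {}_2F_1\Big(\tfrac12,\tfrac12;2;(1-u^2)\sin^2\frac\alpha2\Big)\ .
\eeq
At $\alpha=0$ this is the Poiseuille parabola $\frac34(1-u^2)$, in agreement with the
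Thomas-Fermi density of free fermions. The argument of ${}_2F_1$ never exceeds $1/2$, so this
factor lies between $1$ and $1.08$. The longitudinal interaction alone, however strong,
therefore leaves the profile nearly parabolic.

\step{iii) Shear flows.}
The flow induced by a flux has a uniform velocity, as in \cite{bz}. Laminar states are more
general, because the layers can be displaced relative to one another. As long as they remain
nested, this only relabels the species in (\ref{gas}). It changes the current (\ref{current})
and leaves the density exactly as it was.

Let $v(u)$ be an even polynomial. We first show that there is a Lipschitz function $c(\nu)$
such that
\beq
v(u)\,P_{\alpha,\gamma}(u)=\int_0^1c(\nu)\,{\cal A}(u;s(\nu))\,dC_\alpha(\nu)\ .
\label{invert}
\eeq
For $v=1$ we take $c=1$. Suppose that $c$ represents $v$. The identity
$u^2{\cal A}(u;s)=s{\cal A}(u;s)-\frac12\int_0^s{\cal A}(u;r)\,dr$ shows that $u^2v$ is
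represented by
\beq
s(\nu)\,c(\nu)-\frac12\Big[\gamma+\frac{1-\gamma}{C_\alpha'(\nu)}\Big]\int_\nu^1c\,dC_\alpha\ .
\eeq
This function is again Lipschitz, since $(1-C_\alpha)|C_\alpha''|/(C_\alpha')^2$ is bounded by
(\ref{talpha}) and (\ref{slope}). Equation (\ref{invert}) follows by induction and linearity.

Now choose $\beta$ so that $\beta c$ has Lipschitz constant at most $1/2$, and define
\beq
I_\ell=\big\{k\in\mathbb Z:\ |k/k_F-\beta c(\ell/\ell_F)|\le t_\alpha(\ell/\ell_F)\big\}\ ,
\qquad0\le\ell<\ell_F\ .
\label{sheared}
\eeq
By (\ref{slope}), $-t_\alpha'\ge\tan(\alpha/2)/\alpha\ge1/2$. The layers are therefore nested,
and $\Psi_D$ is an exact eigenstate. The lengths are $w_\ell=2k_Ft_\alpha(\ell/\ell_F)+O(1)$.
Thus $N/(S_\alpha k_F\ell_F)\to1$, the relations (\ref{shape}) and (\ref{size}) hold, and the
limiting density is that of the ground state. Furthermore,
\beq
\sum_kk\,\rho_k^*=\sum_\ell w_\ell\,\big[\beta k_F\,c(\ell/\ell_F)+O(1)\big]\,\tau_\ell\ .
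\eeq
All momenta are $O(k_F)$. By (\ref{bound2}), replacing $\rho_k$ with $\rho_k^*$ in
$\sum_kk\rho_k/(Nk_F)$ makes an error $O(\sqrt{B/\ell_F})$ on test functions. This tends to
zero when $\gamma<1$, for then $\kappa=O(1/k_F)$ and $\Lambda=O(\ell_F)$. When $\gamma=1$ we
assume $B/\ell_F\to0$. Passing to the limit as before and using (\ref{invert}), we find at
$\phi=0$
\beq
\frac{LR_F}{eNv_F}\,K_x(R_Fu)\ \longrightarrow\ \beta\,v(u)\,P_{\alpha,\gamma}(u)\ ,\qquad
v_F=\frac{4\pi k_F}L\ .
\eeq

We define the velocity field as the ratio of the limiting current and charge densities. Then
{\it every even polynomial of sufficiently small amplitude is the velocity field of a sequence
of exact stationary states.} In particular, the choice
\beq
c(\nu)=1-s(\nu)+\frac{1-C_\alpha(\nu)}2\Big[\gamma+\frac{1-\gamma}{C_\alpha'(\nu)}\Big]
\eeq
gives the velocity $\beta v_F(1-u^2)$. This is a Poiseuille flow in the strict sense, with no
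slip at the edges, and it persists without any driving force.

\section{Conclusions}

We have derived the laminar flow of a charged $CS$ fluid from a two-dimensional Hamiltonian for
identical fermions. The semicircle proposed in \cite{bz} holds for the rectangular eigenstates
at all couplings, and for every laminar state when the transverse repulsion dominates. The
ground state of a wide channel is not rectangular, however, and its current follows the more
general law (\ref{main}). The same model has stationary states with a no-slip parabolic
velocity field. Within this model, therefore, neither a parabolic current nor a parabolic
velocity implies dissipation.

These results rely on harmonic confinement and on the special form of (\ref{ham}), in which
each interaction depends on the separation along one axis only. In particular, the transverse
interaction has infinite range along the ribbon. A finite width at fixed $N/L$ and $\omega$
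requires $\kappa=O(1/L)$, and the scaling $\kappa\propto1/L$ is also the one that gives
$0<\gamma<1$. The limits we have proved are weak ones, so (\ref{edge}) describes the
macroscopic profile and not its microscopic edge structure. The shear flows are excited states,
and we have not studied their lifetime under perturbations that break solvability. We have also
not considered the coupling to reservoirs, which would be needed to compute a two-terminal
conductance.

\begin{thebibliography}{99}
\bibitem{imaging} J.~A.~Sulpizio {\it et al.}, {\it Nature} {\bf 576} (2019) 75;
M.~J.~H.~Ku {\it et al.}, {\it Nature} {\bf 583} (2020) 537.
\bibitem{cal} F.~Calogero, {\it J. Math. Phys.} {\bf 12} (1971) 419.
\bibitem{sut} B.~Sutherland, {\it J. Math. Phys.} {\bf 12} (1971) 246;
{\it Phys. Rev.} {\bf A4} (1971) 2019; {\bf A5} (1972) 1372.
\bibitem{aw} A.~G.~Abanov and P.~B.~Wiegmann, {\it Phys. Rev. Lett.} {\bf 95} (2005) 076402.
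\bibitem{bz2} F.~L.~Bottesi and G.~R.~Zemba, {\it Nucl. Phys.} {\bf B1012} (2025) 116825.
\bibitem{bz} F.~L.~Bottesi and G.~R.~Zemba, {\it Laminar flow of charged quantum fluids of the
Calogero-Sutherland universality class}, {\it Int. J. Mod. Phys.} {\bf A40} (2025) 2450156,
arXiv:2305.06744.
\bibitem{dunkl} C.~F.~Dunkl, {\it Trans. Amer. Math. Soc.} {\bf 311} (1989) 167.
\bibitem{poly} A.~P.~Polychronakos, {\it Phys. Rev. Lett.} {\bf 69} (1992) 703.
\bibitem{hh} Z.~N.~C.~Ha and F.~D.~M.~Haldane, {\it Phys. Rev.} {\bf B46} (1992) 9359.
\bibitem{mp} J.~A.~Minahan and A.~P.~Polychronakos, {\it Phys. Lett.} {\bf B302} (1993) 265.
\bibitem{bghp} D.~Bernard, M.~Gaudin, F.~D.~M.~Haldane and V.~Pasquier,
{\it J. Phys.} {\bf A26} (1993) 5219.
\bibitem{kk} Y.~Kato and Y.~Kuramoto, {\it Phys. Rev. Lett.} {\bf 74} (1995) 1222.
\bibitem{vok} K.~Vacek, A.~Okiji and N.~Kawakami, {\it J. Phys.} {\bf A27} (1994) L201.
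\bibitem{ka} M.~Kulkarni and A.~G.~Abanov, {\it Cold Fermi-gas with long range interaction in a
harmonic trap}, arXiv:1006.0966.
\bibitem{be} V.~B.~Bulchandani and F.~H.~L.~Essler, {\it Microscopically exact transport
equation for the quantum Calogero model}, arXiv:2609.03018.
\bibitem{sarkar} A.~Sarkar, {\it Exact phase-space rotation in the trapped quantum Calogero
model}, arXiv:2609.08987.
\bibitem{cm} F.~Calogero and C.~Marchioro, {\it J. Math. Phys.} {\bf 14} (1973) 182.
\bibitem{ghosh} P.~K.~Ghosh, {\it Calogero-Sutherland type models in higher dimensions},
arXiv:cond-mat/9610024.
\bibitem{langmann} E.~Langmann, {\it Exactly solvable models for 2D interacting fermions},
arXiv:cond-mat/0206045.
\bibitem{mccann} R.~J.~McCann, {\it Adv. Math.} {\bf 128} (1997) 153.
\bibitem{br} V.~S.~Buyarov and E.~A.~Rakhmanov, {\it Sb. Math.} {\bf 190} (1999) 791.
\bibitem{ss} E.~Sandier and S.~Serfaty, {\it 1D log gases and the renormalized energy:
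crystallization at vanishing temperature}, arXiv:1303.2968.
\bibitem{mms} M.~Ma\"{\i}da and \'E.~Maurel-Segala, {\it Probab. Theory Relat. Fields}
{\bf 159} (2014) 329.
\end{thebibliography}

\end{document}
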